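\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\sS}{\mathscr S}
\newcommand{\ve}{\varepsilon}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\jx}{\langle\xi\rangle}

\title[Compressible Euler equations]{The complete time asymptotic expansion for the compressible Euler equations with time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Euler equations, time-dependent damping, diffusion wave, complete asymptotic expansion}

\begin{document}

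\begin{abstract}
We obtain a time asymptotic expansion of arbitrary order around the diffusion wave for the compressible Euler equations with damping $-(1+t)^{-\lambda}m$. It holds for every $\lambda\in(-1,1)$, both for small data and for slowly varying data of any amplitude. Besides the powers of $(1+t)^{-(1-\lambda)}$ found by Geng, Huang, Jin and Wu, it contains logarithms and powers that depend on the end states. We prove that such terms really occur. In particular, the conjecture that their expansion holds to any order is false.
\end{abstract}

\maketitle

\section{Introduction}
This paper is devoted to the large time behavior of the damped Euler system
\begin{equation}\label{euler}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\Big(\dfrac{m^2}{\rho}+p(\rho)\Big)_x=-\dfrac{m}{(1+t)^\lambda},
\end{cases}
\end{equation}
subject to
\begin{equation}\label{data}
(\rho,m)(x,0)=(\rho_0,m_0)(x)\to(\rho_\pm,0)\quad\mbox{as }x\to\pm\infty .
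\end{equation}
The unknowns are the density $\rho$ and the momentum $m$. We assume that $\rho_\pm>0$, that $p\in C^\infty(0,\infty)$ with $p'>0$, and that $-1<\lambda<1$. Put
\[
a=\frac{1+\lambda}2,\qquad \sigma=1-\lambda,\qquad \xi=\frac{x}{(1+t)^a},\qquad \tau=\ln(1+t).
\]
Neglecting inertia leads to the generalized porous media equation. Its self-similar solution, the diffusion wave, is given by
\begin{equation}\label{wave}
p(\bar\rho)_{\xi\xi}+a\xi\bar\rho_\xi=0,\qquad \bar\rho(\pm\infty)=\rho_\pm,\qquad \bar m=-(1+t)^{-\sigma/2}p(\bar\rho)_\xi .
\end{equation}

For $\lambda=0$, convergence to the diffusion wave goes back to Hsiao and Liu \cite{HL}. The rates were improved in \cite{N,NWY}, and strong waves were treated by Zhao \cite{Z}. For $0<\lambda<1$, Cui, Yin, Zhang and Zhu \cite{CYZZ} obtained the rate $(1+t)^{-\min\{3a/2,\sigma\}}$ in $L^\infty$, with a small loss at $\lambda=\frac17$. Fujimura and Sobajima \cite{FS} recently extended this to non-smooth damping and made the loss logarithmic. For global existence with large data, see \cite{CLLMZ}.

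The work closest to ours is that of Geng, Huang, Jin and Wu \cite{GHJW}, who introduced the expansion
\begin{equation}\label{old}
\rho=\bar\rho(\xi)+\sum_{i=1}^k(1+t)^{-i\sigma}\rho_i(\xi)+o\big((1+t)^{-k\sigma}\big)\quad\mbox{in }L^\infty .
\end{equation}
They proved it for $\frac17<\lambda<1$ and $k\sigma<\frac34(1+\lambda)$, when the wave and the perturbation are small, and conjectured that it holds for every $k$. Huang and Wu \cite{HW} then treated $\lambda=0$, $k=1$ in Lagrangian coordinates, for small data with a vanishing moment. Higher order expansions are known for linear equations \cite{S}. To our knowledge, no expansion of arbitrary order was known for \eqref{euler}--\eqref{data}.

The terms of \eqref{old} are produced by inertia and do not depend on the initial perturbation. The perturbation enters through the linearized operator
\[
\cL f=(Df_\xi)_\xi+a\xi f_\xi-af,\qquad D=p'(\bar\rho(\xi)).
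\]
In a space with Gaussian weight it has eigenvalues $-\mu_j$, where $1+\lambda=\mu_1<\mu_2<\cdots\to\infty$. Let $\Gamma$ be the set of nonempty finite sums, with repetitions, of the numbers $\sigma,\mu_1,\mu_2,\dots$. For $\theta>0$ we consider the finite expansion
\begin{equation}\label{new}
\begin{cases}
\displaystyle\rho=\bar\rho+\sum_{\nu\in\Gamma,\ \nu\le\theta}(1+t)^{-\nu}\rho_\nu(\xi,\tau)+P,\\
\displaystyle m=\bar m+\sum_{\nu\in\Gamma,\ \nu\le\theta}(1+t)^{-\nu-\frac\sigma2}m_\nu(\xi,\tau)+Q.
\end{cases}
\end{equation}
The profiles $(\rho_\nu,m_\nu)$ are polynomials in $\tau$ with coefficients in the Schwartz space $\sS$. They are constructed in Section \ref{s2}, with one free constant $c_j$ for each $\mu_j$.

Let $\rho^*$ be any positive function such that $\rho^*-\bar\rho$ belongs to $\sS$ and has integral zero. Neither $\rho^*-\bar\rho$ nor $\rho_+-\rho_-$ has to be small. We take data of the form
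\begin{equation}\label{class}
\rho_0(x)=(\rho^*+z_0')(x/L),\qquad m_0(x)=z_1(x/L).
\end{equation}
Below, $H^n_\ell$ is the Sobolev space with weight $\langle\cdot\rangle^\ell$. The main result is the following.

\begin{theorem}\label{T1}
Let $\lambda\in(-1,1)$, $\rho_\pm>0$ and $\rho^*$ be given. There are $L_0\ge1$ and $\delta_0>0$ such that, if $L\ge L_0$ and $\|z_0\|_3+\|z_1\|_2<\delta_0$, then \eqref{euler}, \eqref{class} has a unique global solution with $(\rho-\bar\rho,m)\in C([0,\infty);H^2)$ and $\inf\rho>0$.

Let $\ell\ge0$ be such that $(z_0,z_1)\in H^3_\ell\times H^2_\ell$ and
\begin{equation}\label{theta}
\theta:=a\Big(\ell+\frac32\Big)\notin\{\mu_1,\mu_2,\dots\},
\end{equation}
and let $J$ be the number of $\mu_j<\theta$. Then there is a unique $\bc=(c_1,\dots,c_J)$ for which the remainders in \eqref{new} satisfy, as $t\to\infty$,
\begin{equation}\label{main}
\sum_{k=0}^2\Big[(1+t)^{(\ell+k+1)(1+\lambda)}\|\jx^\ell\partial_x^kP\|_{L^2_x}^2
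+(1+t)^{2+(\ell+k)(1+\lambda)}\|\jx^\ell\partial_x^kQ\|_{L^2_x}^2\Big]\to0 .
\end{equation}
\end{theorem}

The inequality $\|f\|_{L^\infty}^2\le\|f\|\|f_x\|$ turns this into uniform bounds.

\begin{corollary}\label{C1}
In the setting of Theorem \ref{T1}, for $i=0,1$,
\[
\|\partial_x^iP(t)\|_{L^\infty}=o\big(t^{-\theta-ia}\big),\qquad
\|\partial_x^iQ(t)\|_{L^\infty}=o\big(t^{-\theta-ia-\sigma/2}\big).
\]
\end{corollary}

The next theorem shows that the new terms are needed. Fix $\rho^*$ and $L\ge L_0$, and set
\[
\cU_\ell=\{(z_0,z_1)\in H^3_\ell\times H^2_\ell:\ \|z_0\|_3+\|z_1\|_2<\delta_0\},\qquad k_*=\frac{1+\lambda}{1-\lambda}.
\]

\begin{theorem}\label{T2}
{\rm(i)} Under \eqref{theta}, the map $\cU_\ell\ni(z_0,z_1)\mapsto\bc\in\R^J$ is continuous and open. In particular, all $c_j$ are nonzero on an open dense subset of $\cU_\ell$.

{\rm(ii)} If $k_*$ is an integer, then $\rho_{1+\lambda}-\alpha\tau\,p(\bar\rho)_{\xi\xi}$ is independent of $\tau$, where $\alpha=\prod_{i=1}^{k_*}(i\sigma-1)$. Moreover, $\alpha\neq0$ exactly when $k_*$ is even, that is, for $\lambda=\frac13,\frac35,\frac57,\dots$.

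{\rm(iii)} For all $j\geq1$,
\[
a+\inf q\le\mu_{j+1}-\mu_j\le a+\sup q,\qquad q=\Big(\frac{3p''(\bar\rho)^2}{4p'(\bar\rho)}-\frac{p'''(\bar\rho)}2\Big)\bar\rho_\xi^2 .
\]
If $p=\rho^\gamma$ with $\gamma>1$ and $\rho_+\ne\rho_-$, then $0<\mu_{j+1}-\mu_j-a\le C|\rho_+-\rho_-|^2$, with $C$ locally uniform in $\rho_\pm$.
\end{theorem}

\begin{corollary}\label{C2}
Let $\rho_+\ne\rho_-$, and let $\ell>\frac12$ satisfy \eqref{theta}. Then \eqref{old} holds for all $k<k_*$ and all data in $\cU_\ell$. It fails, whatever the functions $\rho_i(\xi)$, in the following cases:
\begin{enumerate}
\item for $k\ge k_*$ and all data in $\cU_\ell$, if $k_*$ is an even integer;
\item for $k>k_*$ on an open dense subset of $\cU_\ell$, if $k_*$ is not an integer;
\item for $k>\frac32k_*$ on an open dense subset of $\cU_2$, if $k_*$ is an odd integer and $\rho_+$ is close to $\rho_-$.
\end{enumerate}
\end{corollary}

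\begin{remark}\label{R1}
The small data of \cite{GHJW} are of the form \eqref{class}; see the end of Section \ref{s3}. For $\ell=0$ we have $\theta=\frac34(1+\lambda)$ and $J=0$. Then \eqref{main} gives the decay rates of \cite[Theorem 1.1]{GHJW} with $o$ in place of $O$. When $\theta/\sigma$ is an integer, it removes their logarithmic loss and justifies one more term.
\end{remark}

\begin{remark}
The constants $L_0,\delta_0$ do not depend on $\ell$, and the weighted norms may be large. Hence data lying in every $H^3_\ell\times H^2_\ell$ have an expansion to all orders, without further smoothness. If $\rho_+\neq\rho_-$, a nonzero excess mass can be removed by translating $x$.
\end{remark}

Several tools come from elsewhere. Energy estimates in scaling variables for damped waves are due to Gallay and Raugel \cite{GR}; see \cite{W} for time-dependent damping. Higher order asymptotics of parabolic equations were derived from the spectrum in weighted spaces in \cite{GW,DKM}, and rates depending on the coefficients appear in \cite{GJR}. Lemma \ref{damp} is a damping estimate in the spirit of \cite{MZ}, and an unknown like our $W+\ve V$ is used in \cite{FS}. The proof of Lemma \ref{lin} uses the splitting idea of \cite{GMM}, and that of Theorem \ref{T2}(iii) uses the classical commutation method \cite{De}.

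Section \ref{s2} constructs the expansion. Section \ref{s3} estimates the remainders and proves Theorem \ref{T1}. Section \ref{s4} proves Theorem \ref{T2} and Corollary \ref{C2}. Two linear lemmas are proved in the Appendix.

\medskip
\noindent{\bf Notations.} We write $\jx=(1+\xi^2)^{1/2}$ and denote the $L^2(\R)$ norm by $\|\cdot\|$. The norm of $H^n_\ell$ is given by $\|f\|_{n,\ell}^2=\sum_{k\le n}\|\jx^\ell\partial_\xi^kf\|^2$, and $\|f\|_n=\|f\|_{n,0}$. From now on norms and integrals are taken in $\xi$ unless stated otherwise. The letters $c,C$ denote positive constants, and $[p]=p(\rho_+)-p(\rho_-)$.

\section{The time asymptotic expansion}\label{s2}
We begin with the diffusion wave and the operator $\cL$. By \cite{DP}, for any $\rho_\pm>0$ problem \eqref{wave} has a unique solution, and it is monotone. Integrating \eqref{wave} gives
\begin{equation}\label{phi}
p(\bar\rho)_\xi=\frac{[p]\,\phi}{\int\phi},\qquad \phi(\xi)=\exp\Big(-\int_0^\xi\frac{a\eta}{D(\eta)}d\eta\Big),\qquad \int\xi\bar\rho_\xi=0 .
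\end{equation}
Differentiating repeatedly, we see that $\bar\rho_\xi\in\sS$, with seminorms $O(|\rho_+-\rho_-|)$ locally uniformly in $\rho_\pm$. Set
\[
X=L^2(\phi^{-1}d\xi),\qquad \cG=\phi^{1/2}\sS\subset\sS .
\]
The space $\cG$ contains $\bar\rho_\xi$. It is stable under differentiation and under multiplication by smooth functions with polynomially bounded derivatives.

\begin{lemma}\label{spec}
The operator $\cL$ is self-adjoint in $X$ with compact resolvent. Its eigenvalues $-\mu_j$ are simple, its normalized eigenfunctions $\varphi_j$ lie in $\cG$, and $\mu_1=2a$ with $\varphi_1$ a multiple of $\phi$. The operator $\cL+\nu$ is bijective on $\cG$ if $\nu\notin\{\mu_j\}$, and on $\cG\cap\varphi_j^\perp$ if $\nu=\mu_j$. For real $q\in\sS$, the eigenvalues of $\cL-q$ are also simple, with eigenfunctions in $\cG$.
\end{lemma}

The proof is in the Appendix. Now let $\ve=e^{-\sigma\tau}$ and write $\rho=R(\xi,\tau)$, $m=\sqrt\ve M(\xi,\tau)$. Define
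\[
\D=\partial_\tau-a\xi\partial_\xi,\qquad \D_\ve v=\sqrt\ve\,\D(\sqrt\ve v)=\ve\D v+\tfrac12\ve_\tau v ,
\]
and note that $\partial_\xi\D=(\D-a)\partial_\xi$. System \eqref{euler} becomes
\begin{equation}\label{sc}
\D R+M_\xi=0,\qquad \D_\ve M+M+F(Z)_\xi=0,
\end{equation}
where $Z=(R,\sqrt\ve M)$ and $F(Z)=p(Z_1)+Z_2^2/Z_1$. For any $G(\xi,\tau)$, the pair
\[
R[G]=\bar\rho+G_\xi,\qquad M[G]=-p(\bar\rho)_\xi-(\D+a)G
\]
solves the first equation. The left side of the second is the source term
\[
S[G]=-(\partial_\tau-\cL)G+N[G],
\]
where
\[
N[G]=\big(p(\bar\rho+G_\xi)-p(\bar\rho)-DG_\xi\big)_\xi+\ve\Big\{\Big(\D-\frac\sigma2\Big)M[G]+\Big(\frac{M[G]^2}{R[G]}\Big)_\xi\Big\}.
\]

Insert a formal series $G=\sum_{\nu\in\Gamma}e^{-\nu\tau}G_\nu$ with $G_\nu\in\cG[\tau]$, the polynomials in $\tau$ with coefficients in $\cG$. Taylor expansion around $\bar\rho$ gives $N[G]=\sum_{\nu\in\Gamma} e^{-\nu\tau}N_\nu$ with $N_\nu\in\cG[\tau]$. Each monomial contains the factor $\ve$ or at least two factors coming from $G$. Therefore $N_\nu=0$ unless $\nu=\sigma$ or $\nu\in\Gamma+\Gamma$, and $N_\nu$ involves only those $G_{\nu'}$ with
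\[
\nu'\le\nu-\nu_*,\qquad \nu_*:=\min\Gamma=1-|\lambda| .
\]
The equation $S[G]=0$ is the hierarchy
\begin{equation}\label{hier}
(\partial_\tau-\nu-\cL)G_\nu=N_\nu,\qquad\nu\in\Gamma .
\end{equation}

\begin{lemma}\label{formal}
For each real sequence $\bc=(c_j)$, \eqref{hier} has a unique solution $G_\nu^\bc\in\cG[\tau]$ with $\langle G^\bc_{\mu_j}(\cdot,0),\varphi_j\rangle_X=c_j$. Each $G^\bc_\nu$ is a polynomial in the $c_j$ with $\mu_j\le\nu$. If $d_j=0$ whenever $\mu_j<\beta$, then for $\nu<\beta+\nu_*$,
\begin{equation}\label{tri}
G_\nu^{\bc+\bd}-G_\nu^\bc=\begin{cases}d_j\varphi_j,&\nu=\mu_j,\\0,&\nu\notin\{\mu_j\}.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Bounded subsets of $\Gamma$ are finite, so we may use induction on $\nu$. If $\nu\notin\{\mu_j\}$, the only polynomial solution is the finite sum
\[
G_\nu=-\sum_{i\ge0}(\cL+\nu)^{-i-1}\partial_\tau^iN_\nu .
\]
If $\nu=\mu_j$, this formula gives the component orthogonal to $\varphi_j$, and the coefficient of $\varphi_j$ is $c_j+\int_0^\tau\langle N_\nu,\varphi_j\rangle_X$. For the last claim, the two families agree for $\nu<\beta$. Hence their $N_\nu$ agree for $\nu<\beta+\nu_*$, which gives \eqref{tri}.
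\end{proof}

The profiles in \eqref{new} are
\[
\rho_\nu=\partial_\xi G_\nu^\bc,\qquad m_\nu=(\nu-a+a\xi\partial_\xi-\partial_\tau)G^\bc_\nu .
\]
An exponent $\nu<2a$ in $\Gamma$ is a multiple of $\sigma$, and its profile is independent of $\tau$ and $\bc$. These are the terms considered in \cite{GHJW}.

From now on $\ell,\theta,J$ are as in Theorem \ref{T1}. For $\bc\in\R^J$ put $G^\bc=\sum_{\nu\le\theta}e^{-\nu\tau}G_\nu^\bc$.

\begin{lemma}\label{source}
There is $\kappa>0$, independent of $\bc$, such that for large $\tau$,
\[
\|S[G^\bc]\|_{2,\ell}+\|\D S[G^\bc]\|_{2,\ell}\le Ce^{-(\theta+\kappa)\tau},
\]
uniformly for bounded $\bc$.
\end{lemma}
\begin{proof}
For large $\tau$, $R[G^\bc]$ stays in a compact subset of $(0,\infty)$. Expand $p(R[G^\bc])$ and $1/R[G^\bc]$ by Taylor's formula with integral remainder, to an order greater than $(\theta+1)/\nu_*$. By \eqref{hier}, all terms with exponent $\nu\le\theta$ cancel. There remain finitely many terms $e^{-\nu\tau}\tau^if$ with $\nu\in\Gamma$ and $\nu>\theta$, where $f$ and $f_\tau$ are bounded in $\sS$. Any $\kappa>0$ with $(\theta,\theta+\kappa]\cap\Gamma=\emptyset$ is therefore suitable.
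\end{proof}

\section{The estimates of the remainder terms}\label{s3}
We first prove an energy estimate. We then use it to obtain global existence, and afterwards to improve the decay step by step. Define
\begin{equation}\label{y0}
y_0(x)=Lz_0(x/L)+\Theta(x),\qquad\Theta(x)=\int_{-\infty}^x\big(\rho^*(x'/L)-\bar\rho(x')\big)dx' .
\end{equation}
By the last identity in \eqref{phi}, $\Theta\in\sS$. The function $y=y_0-\int_0^t(m-\bar m)dt'$ satisfies $y_x=\rho-\bar\rho$.

We use the standard local theory of symmetrizable hyperbolic systems \cite{K,M}. For $\inf\rho>0$, the problem for $(y,m)\in H^3\times H^2$ is locally well posed in both time directions, with continuous dependence on the data. The solution continues while $(\rho-\bar\rho,m)$ is bounded in $H^2$ and $\rho$ is bounded away from zero. The same holds in $H^3_\ell\times H^2_\ell$, on the same time interval. Indeed, $\langle x\rangle^\ell(\rho-\bar\rho,m)$ solves a linear system with the same principal part, and one applies the theory to the two systems together. This also bounds the weighted norm on compact time intervals.

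To handle large amplitudes, we also use scaling variables adapted to $L\ge1$:
\begin{equation}\label{varL}
s^2=L^2-1+(1+t)^{2a},\qquad \xi=\frac xs,\qquad\tau=\frac1a\ln\frac sL,\qquad\ve=\frac{(1+t)^{2\lambda}}{s^2}.
\end{equation}
The choice $L=1$ gives the variables of Section \ref{s2}, which we call standard. Since $d\tau/dt=(1+t)^\lambda/s^2$, the system is again \eqref{sc}. We have $\ve_\tau=2\lambda(1+t)^{-\sigma}-2a\ve$ and $1+t\ge e^\tau$, so
\begin{equation}\label{eps1}
\ve+|\ve_\tau|\le5(1+t)^{-\sigma}\le5e^{-\sigma\tau}.
\end{equation}
Also $\ve\le(1+t)^{2\lambda}L^{-2}$, and $t\to\infty$ as $L\to\infty$ for each fixed $\tau>0$. Hence
\begin{equation}\label{eps2}
\sup_{\tau\ge0}\ve+\int_0^\infty(\ve^2+\ve_\tau^2)\,d\tau\to0\qquad\mbox{as }L\to\infty .
\end{equation}

The following lemma controls all derivatives by an $L^2$ norm, at any prescribed exponential rate.

\begin{lemma}\label{damp}
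Let $n\in\{1,2\}$, $\ell\ge0$, $|b|\le1$ and $C_0,\Lambda\ge1$. Let $(w,v)\in C(I;H^{n+1}_\ell\times H^n_\ell)$ solve
\[
\D w=v+bw,\qquad \D_\ve v+v-Aw_{\xi\xi}+\sqrt\ve Bv_\xi=f
\]
on an interval $I$, and put $\cN^2=\|w\|_{n+1,\ell}^2+\ve\|v\|_{n,\ell}^2$. Assume that, for some locally bounded functions $\psi(\tau),r(\tau)\ge0$,
\begin{gather*}
A\ge C_0^{-1},\qquad\|(A,B)\|_{L^\infty}+\|(A_\xi,B_\xi)\|_1\le C_0,\\
\|\D A\|_{L^\infty}\le C_0(1+\psi),\qquad\|f\|_{n,\ell}\le C_0\cN+r .
\end{gather*}
There are $\ve_1,C>0$, depending only on $\ell,C_0,\Lambda$, such that if $\ve\le\ve_1$ on $I$, then a functional $E$ with $C^{-1}\cN^2\le E\le C\cN^2$ satisfies
\begin{equation}\label{dampE}
E'+\Lambda E+\tfrac18\|v\|_{n,\ell}^2\le C\big(\psi E+\|w+\ve v\|_{0,\ell}^2+r^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $\omega=\jx^{2\ell}$, $w_k=\partial_\xi^kw$ and $v_k=\partial_\xi^kv$. For $0\le k\le n$,
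\[
\D w_k=v_k+(b+ka)w_k,\qquad\D_\ve v_k+v_k-(Aw_{k+1})_\xi+\sqrt\ve Bv_{k+1}=f_k,
\]
where
\[
f_k=\partial_\xi^kf+ka\ve v_k-A_\xi w_{k+1}+[\partial_\xi^k,A]w_2-\sqrt\ve[\partial_\xi^k,B]v_1 .
\]
Second derivatives of $A,B$ occur only for $k=n=2$. They multiply $w_2$ and $\sqrt\ve v_1$, whose weighted $L^\infty$ norms are then at most $C\cN$. Thus $\|f_k\|_{0,\ell}\le C(\cN+r)$. Define
\[
E_1=\frac12\int\omega\Big(w^2+\sum_{k\le n}(\ve v_k^2+Aw_{k+1}^2)\Big),\qquad E_2=\sum_{k\le n}\int\omega\,\ve v_kw_k .
\]
We differentiate these using
\begin{equation}\label{transport}
\frac d{d\tau}\int\omega g=\int\omega\,\D g-a\int(\xi\omega)_\xi\,g,\qquad|\omega_\xi|+|(\xi\omega)_\xi|\le C\omega .
\end{equation}
At the top order the computation is justified by Friedrichs mollifiers and a cutoff, since $A$ and $B$ are Lipschitz in $\xi$.

First,
\begin{align*}
\tfrac12\D(\ve v_k^2+Aw_{k+1}^2)={}&-v_k^2+(Aw_{k+1}v_k)_\xi-\tfrac12\sqrt\ve B(v_k^2)_\xi+f_kv_k\\
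&+\big(\tfrac12\D A+(b+(k+1)a)A\big)w_{k+1}^2 .
\end{align*}
Integration by parts and Young's inequality give, for small $\ve_1$,
\begin{equation}\label{E1}
E_1'+\tfrac12\|v\|_{n,\ell}^2\le C_1(1+\psi)\cN^2+C_1r^2 .
\end{equation}
Second,
\begin{align*}
\D(\ve v_kw_k)={}&w_k\big((Aw_{k+1})_\xi-\sqrt\ve Bv_{k+1}+f_k\big)+\ve v_k^2\\
&+\big(\tfrac12\ve_\tau-1+(b+ka)\ve\big)v_kw_k .
\end{align*}
We integrate by parts in the terms with $A$ and $B$, and use $\ve\|v\|^2_{n,\ell}\le\sqrt\ve\|v\|_{n,\ell}\cN$. After enlarging $C_1$,
\begin{equation}\label{E2}
E_2'+C_0^{-1}\cN^2\le C_1\sqrt\ve\|v\|_{n,\ell}\cN+C_1\|w\|_{n,\ell}\big(\|v\|_{n,\ell}+\cN+r\big).
\end{equation}

Take $K=C_0(C_1+\Lambda C_0+1)$ and $E=E_1+KE_2$. Since $|E_2|\le\sqrt\ve\cN^2$, we have $\cN^2/(4C_0)\le E\le C_0\cN^2$ for small $\ve_1$. By interpolation, $\|w\|_{n,\ell}\le\eta\cN+C_\eta\|w\|_{0,\ell}$ for any $\eta>0$. So for small $\eta$ and $\ve_1$, $K$ times the right side of \eqref{E2} is at most
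\[
\tfrac14\|v\|_{n,\ell}^2+\cN^2+C(\|w\|_{0,\ell}^2+r^2).
\]
Adding \eqref{E1}, we obtain
\[
E'+\Lambda E+\tfrac14\|v\|_{n,\ell}^2\le C(\psi E+\|w\|_{0,\ell}^2+r^2).
\]
Finally, $\|w\|_{0,\ell}^2\le2\|w+\ve v\|_{0,\ell}^2+2\ve^2\|v\|_{0,\ell}^2$, and the last term is absorbed.
\end{proof}

We apply this to the difference of two pairs. Let $(R,M)$ solve \eqref{sc}. Let $(\tilde R,\tilde M)$ solve the first equation, and the second with right side $S$. Suppose that
\begin{equation}\label{WV}
R-\tilde R=W_\xi,\qquad\tilde M-M=V=(\D+a)W .
\end{equation}
Put $\tilde Z=(\tilde R,\sqrt\ve\tilde M)$, $\Phi=F(Z)-F(\tilde Z)$ and $Y=W+\ve V$. Then $Z-\tilde Z=(W_\xi,-\sqrt\ve V)$, and
\begin{gather}
\D_\ve V+V=\Phi_\xi+S,\label{eqV}\\
(\D+a)Y=\Phi_\xi+S+(\tfrac12\ve_\tau+a\ve)V .\label{eqY}
\end{gather}
From now on
\[
(A,B)=\nabla F(Z)=\big(p'(R)-Z_2^2/R^2,\ 2Z_2/R\big).
\]

\begin{lemma}\label{pair}
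Let $n\in\{1,2\}$. Assume that $R,\tilde R,A\ge C_2^{-1}$ and
\[
\|(Z,\tilde Z)\|_{L^\infty}+\|Z_\xi\|_1+\|\tilde Z_\xi\|_n\le C_2,\qquad\|M\|_2^2\le C_2(1+\psi).
\]
Then $(w,v)=(W,V)$ satisfies the equations and bounds assumed in Lemma \ref{damp}, with $b=-a$, $r=\|S\|_{n,\ell}$, and $C_0$ depending only on $C_2$, $\ell$ and $p$.
\end{lemma}
\begin{proof}
We have
\[
\Phi_\xi=AW_{\xi\xi}-\sqrt\ve BV_\xi+\big(\nabla F(Z)-\nabla F(\tilde Z)\big)\cdot\tilde Z_\xi .
\]
The difference of the gradients is $Z-\tilde Z$ multiplied by a bounded matrix whose derivative is bounded in $H^1$. Hence the last term is at most $C\cN$ in $H^n_\ell$. By \eqref{sc}, $\D R=-M_\xi$ and $Z_2\D Z_2=-M(M+F(Z)_\xi)$. Therefore $\|\D A\|_{L^\infty}\le C(1+\|M\|_2^2)$. The other bounds are immediate.
\end{proof}

\begin{lemma}\label{global}
There are $L_0,\delta_0$ such that, for $L\ge L_0$ and data in $\cU_0$, the solution is global. In the standard variables it satisfies
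\begin{equation}\label{basic}
R\ge c,\qquad\|Z-(\bar\rho,0)\|_2\le Ce^{-c\tau},\qquad\|M\|_2^2\le C(1+\psi),\qquad\int_0^\infty\psi\,d\tau\le C
\end{equation}
for some continuous $\psi\ge0$. The constants may depend on $L$, but are uniform on $\cU_0$.
\end{lemma}
\begin{proof}
\emph{Step 1. The parabolic solution.} Let $u(x',t')$ be the bounded solution of $u_{t'}=p(u)_{x'x'}$ with $u(\cdot,0)=\rho^*$. By the maximum principle, $\inf\rho^*\le u\le\sup\rho^*$, so the equation is uniformly parabolic. By the classical theory \cite{LSU}, all derivatives of $u$ are bounded for $t'\le1$. The interior H\"older and Schauder estimates, rescaled to cylinders of size $\sqrt{t'}\times t'/2$, then give $|\partial_{x'}^ku|\le C_k(1+t')^{-k/2}$. Since $\bar\rho(x'/\sqrt{1+2at'})$ is also a solution, its $L^1$ distance from $u$ does not increase. Set
\[
\tilde R(\xi,\tau)=u\Big(e^{a\tau}\xi,\frac{e^{2a\tau}-1}{2a}\Big),\qquad\tilde M=-p(\tilde R)_\xi .
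\]
Then $\D\tilde R+\tilde M_\xi=0$, all $\xi$-derivatives of $\tilde R$ are bounded, and $\|\tilde R-\bar\rho\|_{L^1}\le Ce^{-a\tau}$. The inequality $\|\partial^kg\|^2\le\|g\|_{L^1}\|\partial^{2k}g\|_{L^\infty}$ yields
\begin{equation}\label{par}
\|\tilde R-\bar\rho\|_k\le C_ke^{-a\tau/2}\qquad(k\ge0).
\end{equation}
In particular, $\tilde M$ and $\D\tilde M=(p'(\tilde R)\tilde M_\xi)_\xi+a\tilde M$ are bounded in every $H^k$. In the variables \eqref{varL}, the source term $S=\D_\ve\tilde M+\ve(\tilde M^2/\tilde R)_\xi$ thus satisfies
\[
\|S\|_2\le C(\ve+|\ve_\tau|).
\]

\emph{Step 2. The a priori estimate.} We work in the variables \eqref{varL}, with constants independent of $L$. Put $V=\tilde M-M$, and define $W$ by $(\D+a)W=V$, $W(\cdot,0)=z_0$. Then \eqref{WV} holds. Let $\cN^2=\|W\|_3^2+\ve\|V\|_2^2$, so that $\cN(0)\le\delta_0+C/L$.

Assume that $\cN\le\delta_1$ on an interval starting at $0$. Then $|Z_2|+|\tilde Z_2|\le C(\sqrt\ve+\delta_1)$. For small $\delta_1$ and large $L$, Lemmas \ref{damp} and \ref{pair} apply with $n=2$, $\ell=0$, $\Lambda=1$ and $\psi=\|V\|_2^2$. As $E\le C\delta_1^2$, the term $C\psi E$ is absorbed:
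\begin{equation}\label{g1}
E'+E+\tfrac1{16}\|V\|_2^2\le C_3(\|Y\|^2+\|S\|_2^2).
\end{equation}
By \eqref{eqY} and \eqref{transport},
\[
\frac d{d\tau}\|Y\|^2+3a\|Y\|^2=-2\int Y_\xi\Phi+2\int Y\big(S+(\tfrac12\ve_\tau+a\ve)V\big).
\]
We have $W_\xi(p(R)-p(\tilde R))\ge0$ and $\|\ve V_\xi\|\le\sqrt\ve\cN$. Moreover,
\[
\|\Phi\|\le C\cN,\qquad\|\Phi-p(R)+p(\tilde R)\|\le C(\sqrt\ve+\delta_1)\cN,\qquad\|Y\|\le C .
\]
It follows that
\begin{equation}\label{g2}
\frac d{d\tau}\|Y\|^2+2a\|Y\|^2\le C(\sqrt\ve+\delta_1)E+C(\ve+|\ve_\tau|)\|V\|+C\|S\|^2 .
\end{equation}
The functional $\mathcal E=E+a^{-1}C_3\|Y\|^2$ is equivalent to $\cN^2$. Fix $\delta_1$ small. For large $L$, \eqref{g1} and \eqref{g2} give
\begin{equation}\label{g3}
\mathcal E'+c\,\mathcal E+c\|V\|_2^2\le C(\ve^2+\ve_\tau^2).
\end{equation}
By \eqref{eps2}, this implies $\cN\le\delta_1/2$ if $\delta_0$ is small and $L_0$ is large. Hence the solution is global. By \eqref{eps1} and \eqref{g3}, $\cN\le Ce^{-c\tau}$ and $\int_0^\infty\|V\|_2^2d\tau\le C$. Together with \eqref{par}, this is \eqref{basic} in the variables \eqref{varL}.

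\emph{Step 3. Return to the standard variables.} Mark the quantities of Step 2 by an index $L$, and let $\zeta=(1+t)^a/s\in[1/L,1]$. Then
\[
Z(\xi)=Z_L(\zeta\xi),\qquad M(\xi)=\zeta M_L(\zeta\xi),\qquad d\tau_L=\zeta^2d\tau .
\]
Since $\tau-\tau_L$ is bounded and $1-\zeta=O(e^{-2a\tau})$, \eqref{basic} follows.
\end{proof}

Only the standard variables are used below. The next lemma is proved in the Appendix.

\begin{lemma}\label{lin}
Let $\kappa>0$, and let $\beta\le\theta$ be a real number different from all $\mu_j$. Suppose that $Y\in C([0,\infty);H^1_\ell)$ solves
\[
Y_\tau=\cL Y+h_0+\partial_\xi h_1,\qquad\|h_0\|_{0,\ell}+\|h_1\|_{0,\ell}\le He^{-(\beta+\kappa)\tau}.
\]
Then there are numbers $d_j$ such that $Y^\sharp=Y-\sum_{\mu_j<\beta}d_je^{-\mu_j\tau}\varphi_j$ satisfies
\[
\sum_{\mu_j<\beta}|d_j|+\sup_{\tau\geq0}e^{\beta\tau}\|Y^\sharp\|_{0,\ell}\le C(\|Y(0)\|_{0,\ell}+H),\qquad\lim_{\tau\to\infty}e^{\beta\tau}\|Y^\sharp\|_{0,\ell}=0 .
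\]
\end{lemma}

For data in $\cU_\ell$ and $\bc\in\R^J$, we now take
\[
(\tilde R,\tilde M)=(R[G^\bc],M[G^\bc]),\qquad W=e^{-a\tau}y(e^{a\tau}\xi,t)-G^\bc .
\]
Then \eqref{WV} holds and $S=S[G^\bc]$. Put $\cN^2=\|W\|_{3,\ell}^2+\ve\|V\|_{2,\ell}^2$. We add a superscript $\bc$ when needed.

\begin{lemma}\label{boot}
There is $\bc\in\R^J$ with $\cN^\bc=o(e^{-\theta\tau})$. On each bounded subset of $\cU_\ell$ one has $|\bc|\le C$ and $\cN^\bc\le Ce^{-\theta\tau}$ for $\tau\ge T$, with uniform $C$ and $T$. No other $\bc$ satisfies $\|W_\xi^\bc\|=O(e^{-\theta\tau})$.
\end{lemma}
\begin{proof}
Decrease $\kappa$ in Lemma \ref{source} so that $2\kappa<\nu_*$ and
\[
\sqrt\ve+\|Z-(\bar\rho,0)\|_2+\|\tilde Z-(\bar\rho,0)\|_3\le Ce^{-2\kappa\tau}.
\]
This choice is independent of $\bc$. For $\tau\geq T$ with $T$ large, Lemmas \ref{damp} and \ref{pair} apply with $n=2$ and $\Lambda=2\theta+1$. Since $\psi$ is integrable,
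\begin{equation}\label{slave}
\cN^2(\tau)\le Ce^{-\Lambda(\tau-T)}\cN^2(T)+C\int_T^\tau e^{-\Lambda(\tau-\tau')}\big(\|Y\|_{0,\ell}^2+\|S\|_{2,\ell}^2\big)d\tau' .
\end{equation}
Equation \eqref{eqY} reads $Y_\tau=\cL Y+h_0+\partial_\xi h_1$, with
\[
h_0=S+\lambda\ve V,\qquad h_1=\Phi-DW_\xi-\ve DV_\xi .
\]
Because $\nabla F(\bar\rho,0)=(D,0)$,
\begin{equation}\label{h}
\|h_0\|_{0,\ell}+\|h_1\|_{0,\ell}\le Ce^{-2\kappa\tau}\big(\|W\|_{1,\ell}+\sqrt\ve\|V\|_{1,\ell}\big)+\|S\|_{0,\ell}.
\end{equation}

For $\bc=0$, \eqref{dampE} and Gronwall's inequality give $\cN=O(e^{-\beta_0\tau})$ for some $\beta_0<0$. Suppose now that $\cN^\bc=O(e^{-\beta\tau})$ for some $\bc$ and some $\beta<\theta$. Let
\[
\beta<\beta'\le\min\{\beta+\kappa,\theta\},\qquad\beta'\notin\{\mu_j\}.
\]
The right side of \eqref{h} is $O(e^{-(\beta'+\kappa)\tau})$. Lemma \ref{lin}, started at time $T$, gives
\[
Y^\bc=\sum_{\mu_j<\beta'}d_je^{-\mu_j\tau}\varphi_j+o(e^{-\beta'\tau})\quad\mbox{in }H^0_\ell .
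\]
As $Y^\bc=O(e^{-\beta\tau})$, we have $d_j=0$ for $\mu_j<\beta$. Set $d_j=0$ for $\mu_j>\beta'$ as well. By \eqref{tri},
\[
Y^\bc-Y^{\bc+\bd}=\big(1+\ve(\D+a)\big)(G^{\bc+\bd}-G^\bc)=\sum_jd_je^{-\mu_j\tau}\varphi_j+O(e^{-(\beta+2\kappa)\tau}).
\]
Thus $\|Y^{\bc+\bd}\|_{0,\ell}=o(e^{-\beta'\tau})$. Applying \eqref{slave} to $\bc+\bd$, with a larger $T$ if necessary, we get $\cN^{\bc+\bd}=o(e^{-\beta'\tau})$.

Finitely many such steps lead from $\beta_0$ to $\theta$. At each step, the bounds for $\bd$, $T$ and $e^{\beta'\tau}\cN^{\bc+\bd}$ depend only on \eqref{basic}, on the preceding bounds and on the weighted norm of the data. This proves the uniformity.

Finally, if $\bc$ and $\bc'$ first differ at the index $j$, then \eqref{tri} gives
\[
\partial_\xi(G^\bc-G^{\bc'})=(c_j-c_j')e^{-\mu_j\tau}\varphi_j'+o(e^{-\mu_j\tau}).
\]
Since $\mu_j<\theta$, uniqueness follows.
\end{proof}

The norm $\cN$ controls only $\sqrt\ve V$. It remains to remove the factor $\sqrt\ve$.

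\begin{lemma}\label{mom}
For the vector $\bc$ of Lemma \ref{boot}, $\|V\|_{2,\ell}=o(e^{-\theta\tau})$.
\end{lemma}
\begin{proof}
Let $U=(\D-\frac\sigma2)V$. Equation \eqref{eqV} becomes
\begin{equation}\label{U}
V+\ve U=\Phi_\xi+S .
\end{equation}
So $U$ is continuous with values in $H^1_\ell$, and $\|V+\ve U\|_{0,\ell}=o(e^{-\theta\tau})$. Since $\D(Z-\tilde Z)=(V_\xi,-\sqrt\ve U)$,
\[
\D\Phi=AV_\xi-\sqrt\ve BU+g,\qquad g=\big(\nabla F(Z)-\nabla F(\tilde Z)\big)\cdot\D\tilde Z .
\]
As in Lemma \ref{pair}, $\|g\|_{2,\ell}\le C\cN$. Applying $\D-a$ to \eqref{U} gives
\[
\D_\ve U+U-AV_{\xi\xi}+\sqrt\ve BU_\xi=\ve U+\lambda V+A_\xi V_\xi-\sqrt\ve B_\xi U+g_\xi+(\D-a)S .
\]
The $H^1_\ell$ norm of the right side is at most
\[
C\big(\|V\|_{2,\ell}+\sqrt\ve\|U\|_{1,\ell}\big)+o(e^{-\theta\tau}).
\]
Hence, for large $\tau$, Lemma \ref{damp} applies to $(w,v)=(V,U)$ with $n=1$, $b=\sigma/2$ and $\Lambda=2\theta+1$. It yields $E'+\Lambda E\le C\psi E+o(e^{-2\theta\tau})$, where $E\ge c\|V\|_{2,\ell}^2$. Gronwall's inequality completes the proof.
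\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Global existence is contained in Lemma \ref{global}. The remainders are $P=W_\xi$ and $Q=-(1+t)^{-\sigma/2}V$. Since $\partial_x=(1+t)^{-a}\partial_\xi$ and $dx=(1+t)^ad\xi$, the left side of \eqref{main} equals
\[
e^{2\theta\tau}\big(\|W_\xi\|_{2,\ell}^2+\|V\|_{2,\ell}^2\big).
\]
Lemmas \ref{boot} and \ref{mom} give \eqref{main} and the uniqueness of $\bc$.
\end{proof}

We now justify Remark \ref{R1}. If $\rho^*=\bar\rho$, then $\tilde R=\bar\rho$ in Lemma \ref{global}. So $L_0$ and $\delta_0$ can be chosen uniformly for $\rho_+$ near a given $\rho_-$. Take $L=L_0$. In \eqref{y0} we then have $\|\Theta\|_3\le C|\rho_+-\rho_-|$, and hence
\[
\|z_0\|_3+\|z_1\|_2\le C\big(\|y_0\|_3+\|m_0\|_2+|\rho_+-\rho_-|\big).
\]
The right side is small under the hypotheses of \cite[Theorem 1.1]{GHJW}, because the correction terms there are $O(|\rho_+-\rho_-|)$.

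\section{The necessity of the new terms}\label{s4}

\begin{proof}[\bf Proof of Theorem \ref{T2}(i)]
Consider a convergent sequence in $\cU_\ell$. By Lemma \ref{boot}, the corresponding vectors $\bc$ are bounded. By continuous dependence at each fixed time, any limit point $\bc^*$ satisfies $\|W_\xi^{\bc^*}\|\le Ce^{-\theta\tau}$ for the limiting solution. The uniqueness in Lemma \ref{boot} identifies $\bc^*$, and continuity follows.

To prove openness, fix a solution with data in $\cU_\ell$ and a large $T$, to be chosen below. For $\eta\in\R^J$, add $e^{aT}\sum_j\eta_j\varphi_j(\xi)$ to $y$ at $\tau=T$, leave $m$ unchanged, and solve backward to $t=0$. For $\eta$ in a small ball around $0$, the resulting data lie in $\cU_\ell$ and depend continuously on $\eta$. Let $\bc(\eta)$ be their coefficients. By invariance of domain, it suffices to show that $\eta\mapsto\bc(\eta)$ is injective.

Suppose that $\bc(\eta)=\bc(\eta')$. Let $(W,V)$ be the difference of the two solutions, as in \eqref{WV}, where $W$ is the rescaled difference of the functions $y$. Then $S=0$, and with $\zeta=\eta-\eta'$,
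\[
V(T)=0,\qquad W(T)=Y(T)=\sum_j\zeta_j\varphi_j .
\]
Put $\cN^2=\|W\|_{2,\ell}^2+\ve\|V\|_{1,\ell}^2$. The two solutions have the same expansion, so
\[
K:=\sup_{\tau\ge T}e^{\theta(\tau-T)}\cN(\tau)<\infty .
\]
Both solutions satisfy \eqref{basic}. Hence \eqref{h} holds, and so does \eqref{slave}, by Lemmas \ref{damp} and \ref{pair} with $n=1$. The constants are independent of $\eta$, $\eta'$ and of large $T$.

Apply Lemma \ref{lin}, from time $T$ and with $\beta=\theta$, to $Y-\sum_j\zeta_je^{-\mu_j(\tau-T)}\varphi_j$. This function vanishes at $T$, and we may take $H=Ce^{-2\kappa T}K$. Since $Y=O(e^{-\theta\tau})$, necessarily $d_j=-\zeta_j$. Therefore
\[
|\zeta|+\sup_{\tau\ge T}e^{\theta(\tau-T)}\|Y\|_{0,\ell}\le Ce^{-2\kappa T}K .
\]
As $\cN(T)\le C|\zeta|$, \eqref{slave} gives $K\le Ce^{-2\kappa T}K$. If $T$ was chosen large enough, then $K=0$ and $\eta=\eta'$.

The last assertion holds because the preimage of an open dense set under a continuous open map is open and dense.
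\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(ii)]
Let $G$ be the formal series of Lemma \ref{formal}, and set
\[
I=\int M[G]=-[p]-(\partial_\tau+2a)\int G .
\]
Integrating $S[G]=0$ term by term gives $e^{-\sigma\tau}(\partial_\tau+\lambda)I+I+[p]=0$. This determines the coefficients of $I$ recursively:
\[
I=-[p]\sum_{i\ge0}\alpha_ie^{-i\sigma\tau},\qquad\alpha_0=1,\qquad\alpha_i=(i\sigma-1)\alpha_{i-1}.
\]
At the exponent $k_*\sigma=2a$ we find $\partial_\tau\int G_{2a}=\alpha[p]$.

The profiles with $\nu<2a$ do not depend on $\tau$, so neither does $N_{2a}$. By the proof of Lemma \ref{formal}, $\partial_\tau G_{2a}$ is then a constant multiple of $\phi$. By \eqref{phi}, it equals $\alpha\,p(\bar\rho)_\xi$. Finally, $\sigma=2/(k_*+1)$, so a factor $i\sigma-1$ of $\alpha$ vanishes exactly when $k_*$ is odd.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(iii)]
In $L^2(\phi\,d\xi)$ consider $\mathcal A=\sqrt D\partial_\xi$ and its formal adjoint
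\[
\mathcal A^*=-\sqrt D\partial_\xi+\frac{a\xi}{\sqrt D}-(\sqrt D)_\xi .
\]
Both preserve $\phi^{-1}\cG$, and $\mathcal A^*\mathcal A=-\phi^{-1}(\cL+2a)\phi$ has the eigenvalues $\mu_j-2a$. By \eqref{wave}, $D_{\xi\xi}=p'''(\bar\rho)\bar\rho_\xi^2-(a\xi D_\xi+D_\xi^2)/D$. Hence
\[
\mathcal A\mathcal A^*-\mathcal A^*\mathcal A=a-\frac{a\xi D_\xi}{2D}-\frac{D_{\xi\xi}}2+\frac{D_\xi^2}{4D}=a+q .
\]
By Lemma \ref{spec}, both products have simple eigenvalues and eigenfunctions in $\phi^{-1}\cG$. On this space the kernel of $\mathcal A$ consists of the constants. The operator $\mathcal A^*$ is injective there, since $1/(\phi\sqrt D)\notin L^2(\phi\,d\xi)$. So $\mathcal A\mathcal A^*$ has only positive eigenvalues, and $\mathcal A,\mathcal A^*$ exchange the eigenfunctions of the two products for positive eigenvalues.

Consequently, the $j$th eigenvalue of $\mathcal A^*\mathcal A+a+q$ is $\mu_{j+1}-2a$. The min-max principle gives the two bounds.

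For $p=\rho^\gamma$ we have $q=\frac14\gamma(\gamma^2-1)\bar\rho^{\gamma-3}\bar\rho_\xi^2$. If $\gamma>1$ and $\rho_+\ne\rho_-$, this is everywhere positive and $O(|\rho_+-\rho_-|^2)$. Its quadratic form is then positive definite on the span of the first $j$ eigenfunctions of $\mathcal A\mathcal A^*$. Using this span in the min-max formula for $\mathcal A^*\mathcal A$ gives the strict inequality.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C2}]
Since $\ell>\frac12$, we have $\theta>2a=k_*\sigma$, and the first statement follows from Corollary \ref{C1}. The functions $e^{-\nu\tau}\tau^i$ form an asymptotic scale. So \eqref{old} fails as soon as \eqref{new} has a nonzero term with $\nu\le k\sigma$ that depends on $\tau$ or has $\nu\notin\sigma\mathbb N$.

In case (1), Theorem \ref{T2}(ii) provides such a term.

In case (2), $\mu_1\notin\sigma\mathbb N$. Hence $N_{\mu_1}=0$ and $\rho_{\mu_1}=c_1\varphi_1'$, and we apply Theorem \ref{T2}(i).

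In case (3), Theorem \ref{T2}(iii) shows that $\mu_2$ is close to $3a$ and $\mu_3$ is close to $4a$. Thus $\mu_2<\theta=\frac72a<\mu_3$. Since $3a/\sigma=\frac32k_*$ is not an integer, we have $\mu_2\notin\sigma\mathbb N$ and $\mu_2<k\sigma$. All smaller elements of $\Gamma$ lie in $\sigma\mathbb N$. Hence $\rho_{\mu_2}=c_2\varphi_2'$, and Theorem \ref{T2}(i) applies again.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{spec} and \ref{lin}}

\begin{proof}[\bf Proof of Lemma \ref{spec}]
Multiplication by $\phi^{1/2}$ is unitary from $L^2$ onto $X$, and
\[
\mathcal H:=-\phi^{-1/2}(\cL-q)\phi^{1/2}=-\partial_\xi D\partial_\xi+\mathcal V,\qquad\mathcal V=\frac{a^2\xi^2}{4D}+\frac{3a}2+q .
\]
We define $\mathcal H$ by its quadratic form on $\{u\in H^1:\xi u\in L^2\}$. This space is compactly embedded in $L^2$, so $\mathcal H$ is self-adjoint with compact resolvent.

Let $u$ be in the form domain, with $(\mathcal H-\nu)u=f\in\sS$. Test the equation with $\zeta^2u$, where $\zeta=\min\{\jx,N\}^k$:
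\[
\int D|(\zeta u)_\xi|^2+\int(\mathcal V-\nu)\zeta^2u^2=\int D\zeta_\xi^2u^2+\int\zeta^2fu .
\]
Since $|\zeta_\xi|\le k\zeta$ and $\mathcal V\to\infty$ at infinity, $\|\zeta u\|_1$ is bounded uniformly in $N$. Thus $u\in H^1_k$ for every $k$, and differentiating the equation gives $u\in\sS$. So the eigenfunctions of $\cL-q$ lie in $\cG$, and the Fredholm alternative gives the statements on $\cL+\nu$.

For two eigenfunctions with the same eigenvalue, $D(u_1u_2'-u_1'u_2)$ is constant, hence zero. This proves simplicity. Finally,
\[
-\langle(\cL+2a)f,f\rangle_X=\int D\phi\,|(f/\phi)_\xi|^2,
\]
which identifies $\mu_1$ and $\varphi_1$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lin}]
We use the equivalent norm $|f|_*^2=\int\varpi f^2$, where $\varpi=\jx^{2\ell}-\frac12\jx^{2\ell-1}$. Integration by parts gives
\[
\int\varpi f\cL f=-\int\varpi Df_\xi^2+\int\Big[\frac12(D\varpi_\xi)_\xi-\frac a2\xi\varpi_\xi-\frac{3a}2\varpi\Big]f^2 .
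\]
The bracket equals $-\theta\varpi-\frac a4\jx^{2\ell-1}+O(\jx^{2\ell-2})$. It is therefore at most $(-\theta+\frac12\chi)\varpi$ for some $0\le\chi\in C_c^\infty$. We choose $\chi$ so that this also holds with $(\ell+1,\theta+a)$ in place of $(\ell,\theta)$.

Split $Y=Y_1+Y_2$, where
\begin{align*}
&\partial_\tau Y_1=(\cL-\chi)Y_1+h_0+\partial_\xi h_1,&&Y_1(0)=Y(0),\\
&\partial_\tau Y_2=\cL Y_2+\chi Y_1,&&Y_2(0)=0 .
\end{align*}
In the variable $x=e^{a\tau}\xi$, these equations are uniformly parabolic with bounded coefficients on bounded time intervals. So they are uniquely solvable in the energy class. With $h=\|h_0\|_{0,\ell}+\|h_1\|_{0,\ell}$, we obtain
\[
\frac d{d\tau}|Y_1|_*^2+2\theta|Y_1|_*^2+|\sqrt\chi Y_1|_*^2\le Ch|Y_1|_*+Ch^2 .
\]
Put $k(\tau)=e^{\beta\tau}\|\chi Y_1\|_X$. Since $\beta\le\theta$ and $\chi$ has compact support,
\begin{equation}\label{Y1}
\sup_\tau e^{\beta\tau}|Y_1|_*+\|k\|_{L^2_\tau}\le C\big(|Y(0)|_*+\|e^{\beta\tau}h\|_{L^1_\tau\cap L^2_\tau}\big).
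\end{equation}

We claim that $e^{\beta\tau}|Y_1|_*\to0$. If $Y(0),h_0,h_1$ vanish for $|\xi|>N$, this follows from \eqref{Y1} with $\ell+1$ and a slightly larger $\beta$. In general, truncate them to $|\xi|\le N$. The contribution of the discarded parts to the right side of \eqref{Y1} tends to zero as $N\to\infty$, by dominated convergence. This proves the claim.

Next, $Y_2=\int_0^\tau e^{(\tau-\tau')\cL}\chi Y_1\,d\tau'$ takes values in $X\subset H^0_\ell$. For $\mu_j<\beta$ set
\[
d_j=\int_0^\infty e^{\mu_j\tau}\langle\chi Y_1,\varphi_j\rangle_X\,d\tau,
\]
so that $|d_j|\le C\|k\|_{L^2}$. Let $\beta_1=\min_j|\beta-\mu_j|>0$. The spectral theorem gives
\[
e^{\beta\tau}\Big\|Y_2-\sum_{\mu_j<\beta}d_je^{-\mu_j\tau}\varphi_j\Big\|_X\le C\int_0^\infty e^{-\beta_1|\tau-\tau'|}k(\tau')\,d\tau' .
\]
The right side is at most $C\|k\|_{L^2}$ and tends to zero as $\tau\to\infty$. Together with \eqref{Y1} and the claim, this proves the lemma.
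\end{proof}

\end{document}
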